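\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\title{Maximal compact symmetry groups of torus manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a torus manifold in which no characteristic submanifold is rationally null-homologous, for instance a quasitoric manifold. We show that, up to conjugation, $\Homeo(M)$ has a greatest compact connected subgroup containing the torus. No smoothness of the actions is assumed. The same holds for $\Diff(M)$. For the symplectomorphism group of a symplectic toric manifold we prove the corresponding statement for all compact subgroups, connected or not. This answers a question of Masuda. Examples show that for $\Homeo(M)$ and $\Diff(M)$ neither connectedness nor the homological hypothesis can be dropped.
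\end{abstract}

\maketitle

\section{Introduction}

A torus manifold is a closed connected orientable smooth $2n$-manifold $M$ on which an $n$-dimensional torus $T$ acts smoothly, effectively and with a fixed point. A characteristic submanifold of $M$ is a codimension two component of the fixed set of a circle in $T$ which meets $M^T$. We consider the following condition.
\begin{itemize}
\item[(H)] No characteristic submanifold represents zero in $H_{2n-2}(M;\Q)$.
\end{itemize}
It holds for the quasitoric manifolds of Davis and Januszkiewicz \cite{DJ}, for compact smooth toric varieties and for symplectic toric manifolds. Indeed, in these cases each characteristic submanifold is one of $n$ which meet transversally in a single point.

For a symplectic toric manifold $(M,\omega)$, McDuff and Tolman \cite{MT} described a maximal compact connected subgroup of $\Symp(M,\omega)$. Masuda \cite{Ma} constructed a maximal compact subgroup $G_{\max}\supset T$, which may be disconnected. He asked whether every maximal compact Lie subgroup containing $T$ is conjugate to $G_{\max}$ in $\Symp(M,\omega)$.

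For quasitoric $M$, Wiemeler \cite{W} constructed a compact connected Lie group $G$ with $T\subset G\subset\Homeo(M)$. He proved that any other such group is conjugate into $G$, provided that it acts smoothly for some smooth structure. If both groups are smooth for the same structure, the conjugating map can be chosen smooth. This is a partial answer to Masuda's question: the groups have to be connected, and the conjugating map need not be symplectic. For general torus manifolds, smooth extensions of the torus action were classified in \cite{Wt}. Kuroki and Masuda \cite{KM} bounded their root systems and showed that the bound is not always attained.

Our first theorem removes the smoothness assumption from Wiemeler's theorem and extends it to all torus manifolds satisfying (H).

\begin{theorem}\label{A}
Let $M$ be a torus manifold satisfying \textup{(H)}, and let $\cA$ be $\Homeo(M)$ or $\Diff(M)$. There is a compact connected Lie group $G_\cA$ with $T\subset G_\cA\subset\cA$ and the following properties.
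\begin{enumerate}
\item Every compact connected subgroup of $\cA$ which contains $T$ is conjugate to a subgroup of $G_\cA$ by an element of $\cA$ commuting with $T$.
\item $G_{\Homeo(M)}$ acts smoothly for some smooth structure on $M$.
\item If $M$ is quasitoric, one can take for $G_{\Homeo(M)}$ the group of \cite{W}. If $M$ is a compact smooth toric variety, one can take for both groups the same group of algebraic automorphisms.
\end{enumerate}
\end{theorem}

The subgroups in (1) are not assumed to be Lie groups or to act locally linearly. The statement for $\Diff(M)$ applies to every invariant smooth structure, whether or not Wiemeler's group is smooth for it. Our second theorem answers Masuda's question.

\begin{theorem}\label{B}
Let $(M,\omega)$ be a symplectic toric manifold. Every compact subgroup of $\Symp(M,\omega)$ which contains $T$ is conjugate to a subgroup of $G_{\max}$ by a Hamiltonian diffeomorphism commuting with $T$. In particular, all maximal compact subgroups containing $T$ are conjugate.
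\end{theorem}

One might hope that Theorem~\ref{A} also holds for disconnected groups, or for all torus manifolds. Both statements are false.

\begin{theorem}\label{C}
\begin{enumerate}
\item Let $\cA=\Homeo(\C P^n)$ with $n\ge3$, or $\cA=\Diff(\C P^n)$ with $n\ge4$. No compact subgroup of $\cA$ contains a conjugate of every compact Lie subgroup containing $T$.
\item Let $\cA=\Homeo(S^{2n})$ or $\Diff(S^{2n})$ with $n\ge5$. No compact connected subgroup of $\cA$ contains a conjugate of every compact connected Lie subgroup containing the standard torus $T$.
\end{enumerate}
\end{theorem}

We do not decide what happens in lower dimensions.

As in \cite{Wt,W}, an action is recovered from an intersection $N$ of characteristic submanifolds. Those papers obtain $N$ from the slice theorem and equivariant blow-ups, which are not available for continuous actions. We use invariance of domain instead, one root at a time. We then show that maps extend canonically from $N$, and that the extension of the identity between two smooth or symplectic actions is automatically smooth or symplectic.

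Throughout, actions are continuous unless stated otherwise. A compact group of diffeomorphisms is a Lie group and acts smoothly \cite[Chapter V]{MZ}. A proof of the Hilbert--Smith conjecture has recently been announced \cite{HS}; we do not use it.

The paper is arranged as follows. Section~\ref{roots} determines the root data of compact connected groups containing $T$. Section~\ref{construct} builds smooth model actions, and Section~\ref{class} proves the extension theorem. Theorems~\ref{A}, \ref{B} and \ref{C} are proved in Sections~\ref{unique}, \ref{symp} and \ref{examples}.

\section{Characteristic submanifolds and roots}\label{roots}

Let $M_1,\dots,M_m$ be the characteristic submanifolds of a torus manifold $M$, and put $[m]=\{1,\dots,m\}$. We write $\Hom(S^1,T)$ additively. For each $i$ there is an injective $v_i\in\Hom(S^1,T)$, unique up to sign, which fixes $M_i$ pointwise. It rotates the normal planes of $M_i$ with weight one. So it orients the normal bundle and determines a Poincar\'e dual $PD(M_i)\in H^2(M;\Q)$. Exactly $n$ of the $M_i$ pass through each fixed point, and their $v_i$ form a basis of $\Hom(S^1,T)$; see \cite[Section 3]{KM}.

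If (H) holds, some linear form is non-zero on all $PD(M_i)$. We can therefore choose the signs of the $v_i$ so that
\begin{equation}\label{sign}
PD(M_i)\ne-PD(M_j)\qquad\text{for all }i,j\in[m].
\end{equation}
In the terminology of \cite{W}, this is a strong omniorientation. We keep the $v_i$ fixed from now on.

\begin{definition}
A \emph{marked manifold} is a closed smooth $T$-manifold $X$ with closed invariant submanifolds $X_1,\dots,X_m$ of codimension two in general position, such that $v_i$ fixes $X_i$ pointwise and rotates its normal planes with weight one. The $X_i$ may be empty, and $X$ need not be connected or effective. A homeomorphism $X\to X'$ is \emph{marked} if it is $T$-equivariant and maps each $X_i$ onto $X_i'$.
\end{definition}

The manifold $M$ is marked. Indeed, the $v_i$ commute, so distinct $M_i$ through a point have orthogonal normal planes for an invariant metric.

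For a marked manifold $X$ put $X_I=\bigcap_{i\in I}X_i$ and $I(x)=\{i;\ x\in X_i\}$. We mark $X_I$ by $X_I\cap X_k$ for $k\notin I$, and by $\emptyset$ for $k\in I$. Write $T^J=(S^1)^J$, acting through the $v_i$ with $i\in J$. For $J=I(x)$, a neighbourhood of $x$ has a $T^J$-equivariant chart in $\R^p\times\C^J$ in which $X_i=\{z_i=0\}$. Hence $X_I$ is open and closed in the fixed set of the circle $\sum_{i\in I}v_i$. This gives:
\begin{equation}\label{inv}
\text{a connected group commuting with }\textstyle\sum_{i\in I}v_i\text{ preserves }X_I.
\end{equation}

\begin{lemma}\label{whitney}
Let $(u,z)\in\R^p\times\C^J$ and $r=(|z_b|^2)_{b\in J}$. A smooth $T^J$-invariant function is a smooth function of $(u,r)$. A smooth complex function which transforms like $z_b$ is $z_b$ times a smooth function of $(u,r)$.
\end{lemma}

\begin{proof}
Restrict to real $z$. In the second case the function is odd in $z_b$, and we divide it by $z_b$. In both cases we get a smooth function which is even in each $z$-variable. Now apply Whitney's theorem on even functions \cite{Wh}.
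\end{proof}

Next we describe the groups which will occur. Let $C$ be the kernel of the surjection $T^m\to T$ defined by the $v_i$. A partition $\Pi$ of $[m]$ is \emph{admissible} if, for all $i\ne j$ in a common block, there is a character $\alpha_{ij}$ of $T$ with
\[
\langle\alpha_{ij},v_k\rangle=\delta_{ik}-\delta_{jk}\qquad(k\in[m]).
\]
Equivalently, $C$ is central in $U_\Pi=\prod_{B\in\Pi}U(B)\subset U(m)$, where $U(B)$ is the unitary group of $\C^B$. In this case we put
\[
G_\Pi=U_\Pi/C.
\]
This group has maximal torus $T$, roots $\alpha_{ij}$ and coroots $v_i-v_j$. If $\Pi'$ refines $\Pi$, then $G_{\Pi'}\subset G_\Pi$. We write $G_{ij}$ for the group of the partition whose only non-trivial block is $\{i,j\}$, and $s_{ij}\in G_{ij}$ for the image of the transposition matrix.

\begin{definition}
An action of $G_\Pi$ on a marked manifold $X$ is \emph{regular} if it extends the $T$-action and if
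\[
s_{ij}X_i=X_j\qquad\text{and}\qquad G_{ij}X_i=X
\]
for all $i\ne j$ in a common block.
\end{definition}

By \eqref{inv}, $G_{ij}$ preserves $X_k$ for $k\ne i,j$. So for a regular action the Weyl group permutes the $X_k$ in the same way as their indices. Moreover, if $i,j\notin I$, then $G_{ij}$ acts regularly on $X_I$.

Our aim is to show that every compact connected group of homeomorphisms containing $T$ is some $G_\Pi$ acting regularly. We need a version of Newman's theorem for connected groups which need not be Lie. It belongs to the Smith theory of compact connected abelian groups developed by Biller \cite{Bi}. We include a direct proof.

\begin{lemma}\label{newman}
Let a compact connected abelian group $S$ act on a connected topological manifold $X$ without boundary. If $S$ fixes a non-empty open set pointwise, then the action is trivial.
\end{lemma}

\begin{proof}
The character group of $S$ is torsion-free, so its homomorphisms to $\Q$ separate points. Dually, the images of homomorphisms from the Pontryagin dual of $\Q$ generate a dense subgroup of $S$. Hence we may assume that $S$ is the dual of $\Q$.

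Let $F$ be the fixed set, $\Omega$ its interior, and $d=\dim X$. Suppose that $U=X\setminus F$ is non-empty. After replacing $X$ by a small connected invariant neighbourhood of a boundary point of $\Omega$, we may assume that $X$ is orientable. We use rational \v Cech cohomology.

An orbit $Sx\subset U$ is dual to a non-zero subgroup of $\Q$, so it has the cohomology of a circle. Choose a non-trivial character $\lambda$ of $S$ which is trivial on $S_x$. Extend the function $gx\mapsto\lambda(g)$ to $X$, average it against $\lambda^{-1}$, and normalize. This gives an invariant open neighbourhood $O$ of $x$ and a map $\chi:O\to S^1$ with $\chi(gy)=\lambda(g)\chi(y)$. The pull-back of a generator of $H^1(S^1)$ generates $H^1$ of each orbit in $O$. For every invariant open $O'\subset O$, the Leray--Hirsch theorem for the proper map $O'\to O'/S$ gives
\[
H^{k+1}_c(O')\cong H^{k+1}_c(O'/S)\oplus H^k_c(O'/S).
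\]
Thus $H^k_c(O'/S)=0$ for $k\ge d$. By Mayer--Vietoris and passage to the direct limit, $H^d_c(U/S)=0$.

Since $F$ is a proper closed subset of $X$, we also have $H^d_c(F)=0$. Hence $H^d_c(X/S)=0$. But the non-zero map $H^d_c(\Omega)\to H^d_c(X)$ factors through $H^d_c(X/S)$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lie}
Let $M$ be any torus manifold. A compact connected subgroup $K\subset\Homeo(M)$ containing $T$ is a Lie group with maximal torus $T$.
\end{lemma}

\begin{proof}
Let $S\supset T$ be a closed connected abelian subgroup of $K$. A point $p\in M^T$ is isolated in $M^T$. So it is fixed by $S$ and has arbitrarily small $S$-invariant neighbourhoods. Near $p$, the space $M/T$ is the orthant $[0,\infty)^n$. Its faces come from fixed sets of subtori, so $S$ preserves them near $p$.

We show by induction on the dimension that $S$ acts trivially near $p$ on every face. In a face of positive dimension take a small connected invariant open neighbourhood of $p$. It is a manifold with boundary, and by induction $S$ fixes the boundary pointwise. Attach an open external collar with trivial action and apply Lemma~\ref{newman}. This completes the induction.

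Consequently there is a connected open set $O$ of free $T$-orbits, each of which is preserved by $S$. For $y\in O$ we have $gy=\psi_y(g)y$, with a homomorphism $\psi_y:S\to T$ which is the identity on $T$. It depends continuously on $y$, so it is independent of $y$. Its kernel is isomorphic to $S/T$, hence connected, and fixes $O$ pointwise. By Lemma~\ref{newman}, $S=T$.

Maximal connected abelian subgroups of $K$ are conjugate \cite[Theorem 9.32]{HM}. So every closed connected abelian subgroup of $K$ is a torus of dimension at most $n$. Moreover, $K$ is the quotient of $Z(K)^0\times\prod_jS_j$ by a totally disconnected central subgroup, where the $S_j$ are simple compact Lie groups \cite[Theorem 9.24]{HM}. It follows that $Z(K)^0$ is a torus and that there are at most $n$ factors $S_j$. So $K$ is a Lie group.
\end{proof}

For the rest of this section we assume (H) and \eqref{sign}. The next lemma is the only place where they are needed. For smooth actions on quasitoric manifolds the argument appears in \cite[Section 2]{Wt}.

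\begin{lemma}\label{perm}
Let $\sigma\in\Homeo(M)$ normalize $T$ and be homotopic to the identity. For each $i$ there is a $j$ with $\sigma M_i=M_j$, $\sigma v_i\sigma^{-1}=v_j$ and $PD(M_i)=PD(M_j)$.
\end{lemma}

\begin{proof}
By invariance of dimension, $\sigma M_i$ is a characteristic submanifold $M_j$. So $\sigma v_i\sigma^{-1}=\epsilon v_j$ with $\epsilon=\pm1$. A small normal disc of $M_i$ is bounded by an orbit of $v_i$. Its image under $\sigma$ is a small disc bounded by an orbit of $\epsilon v_j$, which links $M_j$ locally $\epsilon$ times. Hence $\sigma$ pulls back the Thom class of $M_j$ to $\epsilon$ times that of $M_i$. We get $PD(M_j)=\sigma^*PD(M_j)=\epsilon PD(M_i)$, and \eqref{sign} gives $\epsilon=1$.
\end{proof}

For smooth actions, the description of the roots in the next theorem is due to \cite{Ma,Wt,KM}.

\begin{theorem}\label{structure}
Let $K\subset\Homeo(M)$ be a compact connected subgroup containing $T$. There are a unique admissible partition $\Pi=\Pi(K)$ and an isomorphism $G_\Pi\to K$ which is the identity on $T$. The resulting action of $G_\Pi$ on $M$ is regular. If $i,j$ lie in a common block, then $PD(M_i)=PD(M_j)$.
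\end{theorem}

\begin{proof}
By Lemma~\ref{lie}, $K$ is a Lie group with maximal torus $T$. Let $\alpha$ be a root, $Z=\ker\alpha$, and $H$ the centralizer of $Z^0$ in $K$. Then $H$ is connected with center $Z$, and $H/Z\cong SO(3)$. Let $\sigma\in N_H(T)\setminus T$. The closed subgroups of $H$ containing $T$ are $T$, $T\cup\sigma T$ and $H$.

Choose $i$ with $a=\langle\alpha,v_i\rangle\ne0$, and let $\sigma M_i=M_j$. By Lemma~\ref{perm},
\[
v_j=v_i-a\alpha^\vee .
\]
So $j\ne i$ and $\langle\alpha,v_j\rangle=-a$. Thus $v_i+v_j$ is central in $H$, and $A=M_i\cap M_j$ is $H$-invariant by \eqref{inv}.

We claim that
\begin{equation}\label{transport}
x\in M_i\setminus A,\quad h\in H,\quad hx\in M_i\qquad\Longrightarrow\qquad h\in T.
\end{equation}
Consider the action of $H$ on $M/Z$. Since $T=Z\cdot v_i(S^1)$, the stabilizer of $Zx$ contains $T$. It does not contain $\sigma$, because $\sigma x\in M_j$ and $Zx$ misses $M_j$. So it equals $T$. The same applies to $hx\in M_i\setminus A$, and hence $h$ normalizes $T$. If $h\in\sigma T$, then $hx\in A$, which is false. This proves \eqref{transport}.

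It follows that
\[
H\times_T(M_i\setminus A)\longrightarrow M\setminus A
\]
is a continuous injection between $2n$-manifolds. Its image is open by invariance of domain. It is also closed, being the intersection of $M\setminus A$ with the compact set $HM_i$. As $A$ is empty or has codimension four, $M\setminus A$ is connected. Therefore $HM_i=M$.

The group $Z\cap v_i(S^1)$ has order $|a|$. It is central in $H$ and fixes $M_i$, so it fixes all of $M$. Hence $|a|=1$. After exchanging $i$ and $j$ if necessary, we have $a=1$ and $\alpha^\vee=v_i-v_j$.

Let $k\ne i,j$ and $y\in M_k\setminus(M_i\cup M_j)$. Then $y=hx$ with $x\in M_i\setminus A$ and $h\notin T\cup\sigma T$. Since $v_k$ fixes $y$, \eqref{transport} shows that $v_k$ fixes $hT\in H/T\cong S^2$. The torus rotates this sphere through $\alpha$, and $hT$ is not a pole. So $\langle\alpha,v_k\rangle=0$, and we conclude that $\alpha=\alpha_{ij}$.

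For distinct $i,j,k$, the reflection in $\alpha_{ij}$ maps $\alpha_{jk}$ to $\alpha_{ik}$. So the pairs $(i,j)$ for which $\alpha_{ij}$ is a root are the pairs of distinct elements in the blocks of a partition $\Pi$. The groups $K$ and $G_\Pi$ have the same roots and coroots on $T$. By the isomorphism theorem for root data \cite[Chapter IX, \S4]{Bou}, there is an isomorphism $G_\Pi\to K$ extending the identity of $T$. It maps $G_{ij}$ onto $H$ and $s_{ij}$ into $\sigma T$, so the action is regular. The last assertion is part of Lemma~\ref{perm}.
\end{proof}

\section{Constructing group actions}\label{construct}

Fix an admissible partition $\Pi$ and a set $R\subset[m]$ with exactly one element in each block. Let $B_b$ be the block of $b\in R$. We call $X_{[m]\setminus R}$ the \emph{core} of a marked manifold $X$.

In this section we build a smooth regular action with prescribed core. Such actions are obtained by iterated blow-downs in \cite{Wt,W}. Here we use the radial-squared blow-up and the cutting construction of Karshon and Kuroki \cite{Ka,KK}, which treat all blocks at once.

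\begin{theorem}\label{model}
Let $N$ be the core of a marked manifold. There is a marked manifold $E$ with a smooth regular $G_\Pi$-action and a marked diffeomorphism from the core of $E$ onto $N$.
\end{theorem}

\begin{proof}
Let $\zeta:T^R\to T^m$ be the isomorphism onto the center of $U_\Pi$ given by $\zeta(t)_i=t_b$ for $i\in B_b$. The $v_i$ with $i\notin R$ act trivially on $N$. So $\zeta(t)$ acts on $N$ in the same way as $t$.

First we cut $N$ open along the $N_b$, $b\in R$. In each $T^J$-equivariant chart $(u,z)\in\R^p\times\C^J$ as in Section~\ref{roots}, replace $z_b$ by $(\theta_b,r_b)\in S^1\times[0,\infty)$, where $z_b=\sqrt{r_b}\,\theta_b$. Near a point $x$ with $I(x)=J$, Lemma~\ref{whitney} shows that a change of charts has the form
\[
(u,z)\mapsto\bigl(h(u,r),\,(c_b(u,r)z_b)_{b\in J}\bigr),\qquad c_b\ne0.
\]
Here coordinates which do not vanish at $x$ are counted among the $u$. This map lifts to the smooth map
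\[
(u,\theta,r)\mapsto\bigl(h,\,(\theta_bc_b/|c_b|)_b,\,(|c_b|^2r_b)_b\bigr).
\]
We obtain a compact smooth manifold with corners $Y$ and a map $\beta:Y\to N$. The same computation, with the group element as a parameter, lifts the $T^R$-action smoothly to $Y$. The torus $T^{I(x)}$ acts simply transitively on $\beta^{-1}(x)$.

By a partition of unity and averaging, choose invariant smooth functions $\rho_b\ge0$ on $Y$ which vanish exactly over $N_b$, and do so to first order. After multiplying the $z_b$ by positive invariant functions, we may assume that $\rho_b=r_b$ for $b\in J$ in our charts. Put
\[
\hat E=\Bigl\{(y,w)\in Y\times\C^m;\ \sum_{i\in B_b}|w_i|^2=\rho_b(y)\text{ for all }b\in R\Bigr\}.
\]
Over a chart, $\hat E$ is an open subset of
\[
\R^p\times T^J\times\prod_{b\in J}\C^{B_b}\times\prod_{b\in R\setminus J}S^{2\#B_b-1}.
\]
So it is a closed smooth manifold.

Let $T^R$ act by $t(y,w)=(t^{-1}y,\zeta(t)w)$. If $t$ fixes a point $(y,w)$ with $I(\beta(y))=J$, then the $w$-coordinates give $t\in T^J$, and the $y$-coordinate gives $t=1$. Thus $E=\hat E/T^R$ is a closed smooth manifold.

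The group $U_\Pi$ acts smoothly on $E$ through $w$, and $\zeta(t)[y,w]=[ty,w]$. If $\zeta(t)\in C$, then $t$ acts trivially on $N$, hence on $Y$. So $G_\Pi$ acts on $E$. By the local description, the sets $E_i=\{w_i=0\}$ make $E$ a marked manifold. The action is regular, since $U(2)$ can move any vector in $\C^2$ to a coordinate axis.

A point of the core of $E$ is $[y,w]$ with $w\in\C^R$. Choose $t\in T^R$ with $w_b=t_b|w_b|$ and send this point to $\beta(ty)$. This is a well-defined $T$-equivariant bijection onto $N$ which respects the markings. Over a chart, each point of the core has a unique representative with $\theta_b=1$ for $b\in J$ and $w_b>0$ for $b\in R\setminus J$. Then $u$ and $(w_b)_{b\in J}$ are coordinates on the core, and the bijection is given by $z_b=w_b$. So it is a diffeomorphism.
\end{proof}

\section{Classification}\label{class}

We keep $\Pi$ and $R$, and show that a regular action is determined by its core. For smooth actions, the classification up to equivariant diffeomorphism is due to Wiemeler \cite{Wt}. We need the more precise Theorem~\ref{extend}, and we need it for continuous actions as well.

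\begin{lemma}\label{orbits}
Let $G=G_\Pi$ act regularly on $X$, and let $N$ be the core. For $x\in N$ let $F_x\subset G$ be the image of $\prod_{B\in\Pi}U(B\cap I(x))$. Then:
\begin{enumerate}
\item $X=GN$.
\item $F_x$ fixes $x$.
\item $gx\in N$ if and only if $g\in TF_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $I\subset[m]\setminus R$ and $i\in B_b\setminus(I\cup\{b\})$, then $X_I=G_{ib}X_{I\cup\{i\}}$. Iterating this gives (1).

By \eqref{inv}, $U(B\cap I(x))$ preserves $X_{B\cap I(x)}$. Its maximal torus acts trivially there, so the whole group does. This proves (2) and one direction of (3).

Let $Z$ be the image in $G$ of the center of $U_\Pi$. Each $B_b\setminus I(x)$ is empty or equal to $\{b\}$. Hence $L_x=TF_x$ equals $ZF_x$. It is a connected subgroup of maximal rank, and its Weyl group is the stabilizer of $I(x)$ in the Weyl group of $G$.

Let $L\supset L_x$ be the stabilizer of $Zx\in X/Z$. Elements of $N_L(T)$ preserve $I(x)$, so $N_L(T)\subset L_x$. In particular, the reflection in each root of $L^0$ lies in the Weyl group of $L_x$. Therefore $L^0=L_x$, and $L=L^0N_L(T)=L_x$.

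Now suppose that $gx\in N$. Then $T$ fixes $Zgx$, so $g^{-1}Tg\subset L_x$. By conjugacy of maximal tori, $g=\sigma l$ with $\sigma\in N_G(T)$ and $l\in L_x$. Then $\sigma x\in N$, that is, $\sigma I(x)\supset[m]\setminus R$. Since $\sigma$ preserves each block, this forces $\sigma I(x)=I(x)$. So $g\in L_x$.
\end{proof}

\begin{theorem}\label{extend}
Let $G=G_\Pi$ act regularly on marked manifolds $X$ and $X'$ with cores $N$ and $N'$. Every marked homeomorphism $\varphi:N\to N'$ extends uniquely to a $G$-equivariant map $f:X\to X'$, and $f$ is a marked homeomorphism. If both actions are smooth and $\varphi$ is a diffeomorphism, then $f$ is a diffeomorphism.
\end{theorem}

\begin{proof}
We must put $f(gx)=g\varphi(x)$ for $x\in N$. Suppose that $gx=g'x'$ with $x'\in N$. By Lemma~\ref{orbits}, $g'^{-1}g=tu$ with $t\in T$ and $u\in F_x$, and $x'=tx$. Since $F_{\varphi(x)}=F_x$, we get $g\varphi(x)=g't\varphi(x)=g'\varphi(x')$. So $f$ is well defined. It is continuous because $G\times N\to X$ is a quotient map. The extension of $\varphi^{-1}$ is its inverse.

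The restriction of $f$ to $X_I$ is the $G_{ib}$-equivariant extension of its restriction to $X_{I\cup\{i\}}$, in the notation of the previous proof. By induction it is therefore enough to prove the remaining assertions for $G=G_{ij}$ and $N=X_i$. In this case $X_j=s_{ij}X_i$, and $X_k=G(X_k\cap X_i)$ for $k\ne i,j$. So $f$ is marked.

Assume now that the actions are smooth and $\varphi$ is a diffeomorphism. Put $A=X_i\cap X_j$. By Lemma~\ref{orbits}, the smooth map
\[
G\times_T(X_i\setminus A)\longrightarrow X\setminus A
\]
is bijective. At $[1,x]$ its differential is the identity on $T_xX_i$. It is injective on $\mathfrak g/\mathfrak t$ because $G_x\subset T$. The circle $v_i$ rotates $\mathfrak g/\mathfrak t$ and fixes $T_xX_i$, so the two images are complementary. Hence the map is a diffeomorphism. The same holds for $X'$, so $f$ is smooth outside $A$.

The group $U(2)=U(\{i,j\})$ fixes $A$ pointwise. Its normal representation at $a\in A$ is the standard one on $\C^2$, as one reads off from the weights. Choose $U(2)$-equivariant charts in $\R^p\times\C^2$ around $a$ and $\varphi(a)$. In these charts $X_i$ and $X'_i$ are given by $\R^p\times(0\oplus\C)$. Since $\varphi$ commutes with $v_j$, Lemma~\ref{whitney} gives
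\[
\varphi(u,z)=\bigl(h(u,|z|^2),\,c(u,|z|^2)z\bigr),\qquad z\in\C,
\]
with smooth $h$ and $c$. By $U(2)$-equivariance,
\[
f(u,w)=\bigl(h(u,|w|^2),\,c(u,|w|^2)w\bigr),\qquad w\in\C^2.
\]
So $f$ is smooth at $a$. The same argument applies to $f^{-1}$.
\end{proof}

\section{Uniqueness}\label{unique}

Let $M$ satisfy (H), and let $\cA$ be $\Homeo(M)$ or $\Diff(M)$. Join $i$ and $j$ by an edge if $\alpha_{ij}$ is a root of some compact connected subgroup of $\cA$ containing $T$. Let $\Pi_\cA$ be the partition of $[m]$ into the components of this graph. It is admissible, because $\alpha_{ik}=\alpha_{ij}+\alpha_{jk}$.

Different edges may come from unrelated actions. The following theorem combines them into a single action. The argument is analogous to the Bott--Samelson description of a flag manifold by successive rank one subgroups.

\begin{theorem}\label{exist}
There is a compact connected Lie group $G_\cA$ with $T\subset G_\cA\subset\cA$ and $\Pi(G_\cA)=\Pi_\cA$. It acts smoothly for some smooth structure on $M$.
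\end{theorem}

\begin{proof}
Choose a spanning tree in each component of the graph and a base vertex in each tree. Let $R$ be the set of base vertices. Enumerate the other vertices as $i_1,\dots,i_r$ so that each $i_k$ is joined by an edge to some $j_k\in R\cup\{i_1,\dots,i_{k-1}\}$. Put $I_k=\{i_{k+1},\dots,i_r\}$.

Theorem~\ref{model} gives a marked manifold $E$ with a smooth regular action of $G_{\Pi_\cA}$, and a marked diffeomorphism $f_0:M_{I_0}\to E_{I_0}$. We extend it successively to marked homeomorphisms $f_k:M_{I_k}\to E_{I_k}$, which are diffeomorphisms if $\cA=\Diff(M)$.

Suppose that $f_{k-1}$ has been constructed. By Theorem~\ref{structure} and the definition of an edge, $G_{i_kj_k}$ acts regularly on $M$ by elements of $\cA$. It also acts regularly on $E$. Since $i_k,j_k\notin I_k$, it acts regularly on $M_{I_k}$ and $E_{I_k}$, with cores $M_{I_{k-1}}$ and $E_{I_{k-1}}$. Theorem~\ref{extend} now provides $f_k$.

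Transport the action on $E$ to $M$ by $f_r:M\to E$. The new action extends that of $T$. It is effective, because its kernel is normal and meets the maximal torus trivially. Let $G_\cA$ be its image. It acts smoothly for the smooth structure pulled back from $E$.
\end{proof}

\begin{theorem}\label{bijection}
Consider the compact connected subgroups $K\subset\cA$ containing $T$, up to conjugation by the centralizer of $T$ in $\cA$. The map $K\mapsto\Pi(K)$ is a bijection from these classes onto the set of partitions refining $\Pi_\cA$.
\end{theorem}

\begin{proof}
By definition, $\Pi(K)$ refines $\Pi_\cA$. Every refinement $\Pi$ is realized by the subgroup $G_\Pi$ of $G_\cA$. If $\Pi(K)=\Pi(K')=\Pi$, then $K$ and $K'$ are the images of two regular actions of $G_\Pi$ on $M$. Apply Theorem~\ref{extend} to the identity of the core. The extension lies in $\cA$, commutes with $T$ and conjugates $K$ to $K'$.
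\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Parts (1) and (2) follow from Theorems~\ref{exist} and \ref{bijection}.

Let $M$ be quasitoric. By \cite[Theorem 3.1]{W}, the Weyl group of Wiemeler's group consists of all permutations of the $M_i$ which preserve the classes $PD(M_i)$. By the last assertion of Theorem~\ref{structure}, its partition is $\Pi_{\Homeo(M)}$.

Let $M$ be a compact smooth toric variety. The primitive ray generators of its fan satisfy \eqref{sign}, because $H^2(M;\mathbb Z)$ is the Picard group and no non-zero effective divisor is principal. Let $\Pi_0$ be the coarsest admissible partition. Then $U_{\Pi_0}$ acts by graded automorphisms on the homogeneous coordinate ring of $M$. By \cite[Section 4]{Cox}, this induces an action of $G_{\Pi_0}$ on $M$ by algebraic automorphisms. So $\Pi_\cA=\Pi_0$ for both choices of $\cA$.
\end{proof}

\section{Symplectic toric manifolds}\label{symp}

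Let $(M,\omega)$ be a symplectic toric manifold. All moment maps are normalized to have mean value zero. Let $\mu$ be the moment map of $T$, and write
\[
P=\mu(M)=\{\xi\in\mathfrak t^*;\ \ell_i(\xi)\ge0\text{ for all }i\},\qquad\ell_i(\xi)=\langle\xi,v_i\rangle-a_i .
\]
These $v_i$ satisfy \eqref{sign}, since $\omega^{n-1}$ has positive integral over each $M_i$. By Delzant's theorem \cite{De}, $M$ is simply connected, the fibres of $\mu$ are the $T$-orbits, and $M$ is the symplectic quotient $Z_P/C$, where
\[
Z_P=\bigl\{z\in\C^m;\ (\tfrac12|z_1|^2,\dots,\tfrac12|z_m|^2)\in\ell(\mathfrak t^*)\bigr\}
\]
and $\ell=(\ell_1,\dots,\ell_m)$.

Let $\Pi_0$ be the coarsest admissible partition. If $i,j$ lie in a common block, then $\ell(\mathfrak t^*)$ is invariant under translation along $e_i-e_j$. So $U_{\Pi_0}$ preserves $Z_P$, and $G_{\Pi_0}$ acts symplectically on $M$. We call this action, and its restrictions to the $G_\Pi$, \emph{standard}.

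Let $\Aut(P)$ be the finite group of linear automorphisms of $\mathfrak t^*$ which preserve $P$ and the weight lattice. Each $\gamma\in\Aut(P)$ permutes the $\ell_i$. The corresponding permutation matrix induces $p_\gamma\in\Symp(M,\omega)$, which normalizes $T$ and $G_{\Pi_0}$ and satisfies $\mu\circ p_\gamma=\gamma\circ\mu$. Following \cite{Ma}, we let $G_{\max}$ be the compact group generated by $G_{\Pi_0}$ and the $p_\gamma$. Once Theorem~\ref{B} is proved for this group, it holds for every maximal compact subgroup containing $T$.

Let $\cD$ be the centralizer of $T$ in $\Symp(M,\omega)$. It consists of the symplectomorphisms which preserve $\mu$. For a smooth function $h$, let $\Phi_h$ be the time one map of its Hamiltonian flow. The next lemma is well known; compare \cite{HaS,Kn}.

\begin{lemma}\label{gauge}
The map $h\mapsto\Phi_h$ is a surjective homomorphism $C^\infty(M)^T\to\cD$. We have $\Phi_h\in T$ if and only if $h$ is an affine function of $\mu$. Thus $V=\cD/T$ is a real vector space.
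\end{lemma}

\begin{proof}
For invariant $h$ the flow preserves $\mu$. On the connected set of free orbits we therefore have $dh=\langle d\mu,\xi\rangle$ and $\Phi_h(x)=\exp(\xi(x))x$, for an invariant $\mathfrak t$-valued function $\xi$. This shows that the map is a homomorphism. It also shows that $\Phi_h\in T$ exactly when $\xi$ is constant.

Conversely, an element $c\in\cD$ preserves each orbit. Lemma~\ref{whitney}, applied in standard charts, shows that $c(x)=\tau(x)x$ for a smooth invariant map $\tau:M\to T$. Since $M$ is simply connected, $\tau=\exp\xi$ with $\xi:M\to\mathfrak t$ smooth and invariant. The flow $x\mapsto\exp(s\xi(x))x$ preserves the form $\eta=\langle d\mu,\xi\rangle$, which is the contraction of $\omega$ with the generator of the flow. Cartan's formula gives $c^*\omega=\omega+d\eta$. Hence $\eta$ is closed, so $\eta=dh$ with $h$ invariant, and $c=\Phi_h$.
\end{proof}

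The following lemma is an instance of the uniqueness of multiplicity free Hamiltonian manifolds, which was conjectured by Delzant and proved in general by Knop \cite{Kn}. In our situation it follows directly from Theorem~\ref{extend}.

\begin{lemma}\label{connected}
Every compact connected subgroup of $\Symp(M,\omega)$ containing $T$ is conjugate by an element of $\cD$ to a standard group $G_\Pi$.
\end{lemma}

\begin{proof}
By Theorem~\ref{structure}, the subgroup is the image of a smooth regular action $\phi'$ of some $G=G_\Pi$. Let $\phi$ be the standard action, and let $N$ be the core. Theorem~\ref{extend} gives a diffeomorphism $f$ with $f|_N=\mathrm{id}$ and $f\circ\phi'(g)=\phi(g)\circ f$. We have to show that $f^*\omega=\omega$.

Let $\Psi,\Psi':M\to\mathfrak g^*$ be the moment maps of $\phi$ and $\phi'$ for $\omega$. They are equivariant and project to $\mu$. Identify $\mathfrak t^*$ with the $T$-fixed subspace of $\mathfrak g^*$. For $x\in N$, both $\Psi(x)$ and $\Psi'(x)$ are fixed by all $v_i$ with $i\notin R$. Each root is non-zero on one of these $v_i$. So $\Psi(x)$ and $\Psi'(x)$ lie in $\mathfrak t^*$, and both equal $\mu(x)$. By equivariance, $\Psi\circ f=\Psi'$ on $M=\phi'(G)N$.

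Thus $\phi'$ has the same moment map for $\omega$ and for $f^*\omega$. The $\phi'$-invariant form $f^*\omega-\omega$ is therefore annihilated by vectors tangent to the $\phi'$-orbits. It also vanishes on $TN$. So its pull-back under the smooth surjection $G\times N\to M$ is zero. Regular values are dense by Sard's theorem, and hence $f^*\omega=\omega$.
\end{proof}

To handle the other components of a compact group, we need to know which elements of $\cD$ normalize a standard group.

\begin{lemma}\label{linear}
Let $G=G_\Pi$ be standard, and let $V_G\subset V$ be the linear subspace given by the $G$-invariant functions. If $c\in\cD$ normalizes $G$, then its class lies in $V_G$.
\end{lemma}

\begin{proof}
An automorphism of $G$ which fixes $T$ pointwise is conjugation by an element of $T$ \cite[Chapter IX, \S4]{Bou}. So we may assume that $c$ centralizes $G$.

Write $c=\Phi_h$. Pull $h$ back to $Z_P$ and extend it to a $T^m$-invariant smooth function on $\C^m$. By Lemma~\ref{whitney}, this function is $\bar h(|z_1|^2,\dots,|z_m|^2)$ with $\bar h$ smooth. Put
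\[
\tilde h(z)=\bar h(r_1,\dots,r_m),\qquad r_b=\sum_{i\in B_b}|z_i|^2\quad(b\in R),\qquad r_i=0\quad(i\notin R).
\]
This defines a smooth $G$-invariant function on $M$ which agrees with $h$ on the core $N$. Both Hamiltonian flows preserve the symplectic submanifold $N$, so they agree on $N$. As $\Phi_h$ and $\Phi_{\tilde h}$ commute with $G$, they agree on $GN=M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $K\supset T$ be a compact subgroup of $\Symp(M,\omega)$. By Lemma~\ref{connected} we may assume that $G=K^0$ is a standard group $G_\Pi$.

For $k\in N_K(T)$ we have $\mu\circ k=\gamma(k)\circ\mu$, where $\gamma(k)\in\Aut(P)$ is given by the coadjoint action. So
\[
k=c_k\,p_{\gamma(k)}\qquad\text{with }c_k\in\cD.
\]
The maps $k$ and $p_{\gamma(k)}$ induce the same automorphism of $T$, and it permutes the roots of $G$. Hence the permutation defining $p_{\gamma(k)}$ preserves $\Pi$, and $p_{\gamma(k)}$ normalizes $G$. It follows that $c_k$ normalizes $G$. By Lemma~\ref{linear}, its class $u(k)$ lies in $V_G$.

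The finite group $\Gamma=N_K(T)/T$ acts linearly on $V_G$ through conjugation by the $p_{\gamma(k)}$. The map $u$ descends to $\Gamma$ and satisfies $u(kk')=u(k)+k\cdot u(k')$. Let $e\in V_G$ be the mean value of $u$ over $\Gamma$. Averaging over $k'$ gives
\[
u(k)=e-k\cdot e .
\]
Represent $e$ by $c=\Phi_h$ with $h$ invariant under $G$. Then $c$ centralizes $G$, and $c^{-1}kc\in Tp_{\gamma(k)}$ for all $k\in N_K(T)$. Since $K=G\,N_K(T)$, we obtain $c^{-1}Kc\subset G_{\max}$. All conjugations were by elements of $\cD$, and these are Hamiltonian by Lemma~\ref{gauge}.
\end{proof}

\section{Counterexamples}\label{examples}

For each $d\ge4$ there is a compact contractible smooth $d$-manifold $W_d$ whose boundary is not simply connected, and such that $W_d\times[0,1]$ with rounded corners is diffeomorphic to $D^{d+1}$. For $d=4$ this is due to Mazur \cite{Maz}. For $d\ge5$ it follows from \cite{Ke} and the $h$-cobordism theorem. We insert the classical non-linear actions on spheres obtained from these manifolds into the standard examples.

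\begin{proof}[Proof of Theorem~\ref{C}(1)]
Suppose that $G$ is such a group. After conjugation it contains $PU(n+1)$. By Theorem~\ref{structure}, $G^0=PU(n+1)$. Every automorphism of this group is induced by a holomorphic or antiholomorphic isometry of $\C P^n$. Its centralizer in $\Homeo(\C P^n)$ is trivial, since distinct points have distinct stabilizers for $n\ge2$. So $G$ consists of Fubini--Study isometries. The elements of $N_G(T)$ therefore act affinely on $\C P^n/T=\Delta^n$.

Let $s$ exchange the first two homogeneous coordinates, and let $r$ be the induced reflection of $\Delta^n$. The union of the free $T$-orbits is $T\times\operatorname{int}\Delta^n$, and there $s(t,y)=(sts^{-1},ry)$. Let $r'$ be an involution of $\Delta^n$ which agrees with $r$ near the boundary. Then
\[
s'(t,y)=(sts^{-1},r'y)
\]
extends by $s$ to an involution of $\C P^n$, which is smooth if $r'$ is. The group $K=T\cup s'T$ is a compact Lie group. If it is conjugate into $G$, then by conjugacy of maximal tori the conjugating map can be chosen to normalize $T$. In that case $r'$ is topologically conjugate to an affine involution. It remains to find an $r'$ for which this is false.

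For $n\ge4$, the double of $W_n$ is diffeomorphic to $S^n$. Exchanging its halves is a smooth involution with fixed set $\partial W_n$. Form the equivariant connected sum with $(\Delta^n,r)$ at an interior fixed point. The result is diffeomorphic to $\Delta^n$ relative to a neighbourhood of the boundary, so we get a smooth $r'$. Its fixed set $\Delta^{n-1}\#\,\partial W_n$ is not simply connected. An affine involution has a convex fixed set.

For $n=3$, we use Bing's theorem \cite{Bing} that the double of the solid horned sphere is $S^3$. Exchanging the halves is an involution which is a linear reflection near the tame points of its fixed set. Form the connected sum at such a point. By the generalized Schoenflies theorem, we get a continuous involution $r'$ of $\Delta^3$ which agrees with $r$ near the boundary. The complement of its fixed set has two components, and they are not simply connected. If the fixed set of an affine involution separates $\Delta^3$, the two components are convex.
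\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(2)]
Suppose that $G$ is such a group. After conjugation it contains $SO(2n+1)$, and by Lemma~\ref{lie} it is a Lie group. Being transitive, it preserves a Riemannian metric on the homogeneous space $G/G_x\cong S^{2n}$. Hence $\dim G\le n(2n+1)$ and $G=SO(2n+1)$. So it suffices to construct a smooth action of $K=SO(3)\times T^{n-1}$ which extends the standard action of $T=SO(2)\times T^{n-1}$ and is not topologically conjugate to a linear action.

Start with the linear action on $S^{2n}\subset\R^3\oplus\C^{n-1}$. A point $(0,z)$ with all $z_i\ne0$ has an invariant tube $T^{n-1}\times D$, where $D$ is a ball in the $SO(3)$-representation $\R^3\oplus\R^{n-2}$. Let $W=W_{n-1}$, let $\rho\ge0$ be a smooth function on $W$ vanishing exactly on $\partial W$ and to first order, and put
\[
\Sigma=\{(q,y)\in W\times\R^3;\ |y|^2=\rho(q)\}.
\]
This is a smooth $SO(3)$-manifold with fixed set $\partial W$. As an $SO(2)$-manifold it is
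\[
\{(q,s,z)\in W'\times\C;\ |z|^2=\rho(q)-s^2\},\qquad W'=\{(q,s);\ s^2\le\rho(q)\}.
\]
Since $W'\cong D^n$, it is $SO(2)$-diffeomorphic to the unit sphere of $\R^n\oplus\C$.

Replace $D$ by the $SO(3)$-equivariant connected sum $D\#\Sigma$ at fixed points. By uniqueness of invariant tubular neighbourhoods, $D\#\Sigma$ is $SO(2)$-diffeomorphic to $D$ relative to a neighbourhood of the boundary. We thus obtain a smooth $K$-action on $S^{2n}$ which extends the standard $T$-action.

Let $F$ be the fixed set of $SO(3)$ for this action. It has dimension $2n-3$, and $F/T^{n-1}=\Delta^{n-2}\#\,\partial W$ is not simply connected. For a linear action, $F$ would be a sphere, and its quotient by the connected group $T^{n-1}$ would be simply connected.
\end{proof}

\end{document}
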